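\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem*{mainteo}{The Structure Theorem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}(\kappa,\tau)}

\title{The Osserman Theorem for Minimal and Constant Mean Curvature Surfaces in $\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Minimal surfaces of finite total curvature are well understood in $\mathbb{R}^3$ and in $\mathbb{H}^2\times\mathbb{R}$. We obtain the corresponding theory for surfaces of constant mean curvature $H$ in $\E$ whenever $4H^2+\kappa\leq 0$, which includes the minimal surfaces of $\widetilde{\mathrm{PSL}}_2(\mathbb{R})$ and of the Heisenberg space. A complete surface of finite total curvature is proper, its ends are asymptotic to finitely many vertical cylinders, and its total curvature is a multiple of $2\pi$. When $4H^2+\kappa<0$, finite total curvature is equivalent to a sharp bound on the angle function at infinity. When $4H^2+\kappa=0$, the only embedded examples are vertical planes and horocylinders.
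\end{abstract}

\section{Introduction}

The classification of minimal surfaces of a given topological type begins with the description of their ends. In $\mathbb{R}^3$ the basic result of this kind is due to Osserman.

\begin{teo}[\cite{O}]
A complete orientable minimal surface of finite total curvature in $\mathbb{R}^3$ is conformally a compact Riemann surface minus finitely many points. Its Weierstrass data extend meromorphically to these points, and its total curvature is a multiple of $4\pi$.
\end{teo}

Our ambient spaces are the simply connected homogeneous manifolds $\E$, $\kappa\neq4\tau^2$. They admit a Riemannian submersion
$$\Pi:\E\to\mathbb{M}^2(\kappa)$$
onto the model surface of curvature $\kappa$, with bundle curvature $\tau$, whose fibers are tangent to a unit Killing field $\xi$. By an \emph{$H$-surface} we mean a connected two-sided immersed surface without boundary, of constant mean curvature $H\geq0$. We denote by $N$ its unit normal and by $\nu=\langle N,\xi\rangle$ its \emph{angle function}. It has \emph{finite total curvature} if its Gauss curvature $K$ is integrable.

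We always assume $4H^2+\kappa\leq0$. This covers the minimal surfaces of $\mathbb{E}(-1,\tau)$ and of the Heisenberg space $\mathrm{Nil}_3=\mathbb{E}(0,\tau)$, and the surfaces with $H\leq1/2$ in $\mathbb{E}(-1,\tau)$. The simplest examples are the \emph{vertical cylinders} $\Pi^{-1}(\gamma)$, where $\gamma$ is a complete curve of geodesic curvature $2H$. They are properly embedded flat planes. If $4H^2+\kappa=0$, then $\gamma$ is a straight line or a horocycle.

The slab theorems of Collin, Hauswirth and Rosenberg \cite{C.H.R} and of Lima \cite{L} describe the minimal annular ends that are confined between two suitable entire graphs. Ends of finite total curvature behave in the opposite way, since they become vertical. For minimal surfaces in $\mathbb{H}^2\times\mathbb{R}$ this was discovered by Hauswirth and Rosenberg, and made more precise by Hauswirth, Nelli, Sa Earp and Toubiana.

\begin{teo}[\cite{H.R,H.N.S.T}]\label{HR}
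A complete orientable minimal surface of finite total curvature in $\mathbb{H}^2\times\mathbb{R}$ is proper, each of its ends is asymptotic to a geodesic polygon at infinity, and its total curvature is a multiple of $2\pi$.
\end{teo}

The proof uses that $\Pi$ restricts to a harmonic map on the surface, which in general is false unless $H=\tau=0$. Hauswirth, Menezes and Rodr\'iguez \cite{H.M.R} showed that a proper minimal surface of finite topology in $\mathbb{E}(-1,\tau)$ whose ends are asymptotic to such polygons has finite total curvature. To our knowledge Theorem \ref{HR} itself has remained open for $\tau\neq0$ and for $H\neq0$. Very recently Manzano \cite{M} proved that entire minimal graphs in $\mathrm{Nil}_3$ have infinite total curvature, as conjectured in \cite{M.P.R}. He also predicted that the ideal Scherk graphs are the only complete $H$-graphs of finite total curvature when $\kappa<0$.

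We treat the whole range $4H^2+\kappa\leq0$. The ends are described by the following notion.

\begin{defin}\label{poly}
An annular end is \emph{polygonal of order} $n\geq1$ if, outside a compact set, it is cut by $2n$ rays into half-planes $P_1,\dots,P_{2n}$, in cyclic order, and there are complete curves $\gamma_1,\dots,\gamma_{2n}\subset\mathbb{M}^2(\kappa)$ of geodesic curvature $2H$, called its \emph{sides}, such that:
\begin{enumerate}
\item $\dist(\Pi(p),\gamma_i)\to0$ as $p$ diverges in $P_i$;
\item the vertical translates of $P_i$ by $(-1)^is$ converge smoothly to $\Pi^{-1}(\gamma_i)$ as $s\to+\infty$;
\item each of the $2n$ rays projects to a divergent curve.
\end{enumerate}
\end{defin}

By 1 and 3, consecutive sides are asymptotic to each other. Thus for $\kappa<0$ they form an ideal polygon, which may be degenerate or have self-intersections. We denote by $Q$ the holomorphic quadratic differential of Abresch and Rosenberg \cite{A.R}.

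\begin{mainteo}
Let $\Sigma$ be a complete $H$-surface of finite total curvature in $\E$, with $4H^2+\kappa\leq0$. Then $\Sigma$ is proper and is conformally a compact surface of genus $g$ minus $k$ points. Its ends are polygonal, of orders $n_1,\dots,n_k$, and
\begin{equation}\label{total}
\int_\Sigma K=2\pi\Bigl(2-2g-k-\sum_{j=1}^kn_j\Bigr).
\end{equation}
Moreover:
\begin{itemize}
\item[a)] If $4H^2+\kappa<0$, then $\nu$ decays exponentially and $Q$ has a pole of order $2n_j+2$ at the $j$-th end.
\item[b)] If $4H^2+\kappa=0$, then all the sides of an end coincide and $Q$ has at most simple poles. Unless $\Sigma$ is a vertical cylinder, $\nu$ changes sign on every end.
\item[c)] If $4H^2+\kappa=0$ and $\Sigma$ is embedded, then it is a vertical cylinder.
\end{itemize}
\end{mainteo}

In particular, the vertical planes are the only complete embedded minimal surfaces of finite total curvature in $\mathrm{Nil}_3$. This contains the result of \cite{M} on entire graphs. In the case $4H^2+\kappa<0$ we also prove a converse, which assumes neither properness nor finite topology.

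\begin{teo}\label{criterion}
For a complete $H$-surface $\Sigma$ in $\E$ with $4H^2+\kappa<0$, the following are equivalent:
\begin{itemize}
\item[i)] $\Sigma$ has finite total curvature;
\item[ii)] $\nu\to0$ at infinity;
\item[iii)] $\displaystyle\limsup_{p\to\infty}\nu(p)^2<\frac{4H^2+\kappa}{\kappa-4\tau^2}$.
\end{itemize}
The strict inequality in iii) cannot be weakened.
\end{teo}

An \emph{ideal Scherk graph} is an $H$-graph over a domain bounded by an even number of complete curves of curvature $\pm2H$, consecutive ones being asymptotic, with boundary values $+\infty$ and $-\infty$ alternately. The next result confirms the prediction of \cite{M}.

\begin{cor}\label{scherk}
A complete stable $H$-surface in $\E$ with $4H^2+\kappa\leq0$ and finite total curvature is a vertical cylinder or an ideal Scherk graph. In particular this holds for complete $H$-graphs of finite total curvature.
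\end{cor}

From \cite{H.R} we take the plan of working in the flat metric $|Q|$. The harmonic projection is replaced by a complex sinh-Gordon equation, valid for all $\kappa$, $\tau$ and $H$. The hardest case is $4H^2+\kappa=0$. There $|Q|$ is no longer comparable with the induced metric, and the Gauss and Codazzi equations admit a second kind of end, which we exclude by showing that it cannot close up.

We do not treat $4H^2+\kappa>0$, and we do not know whether non-embedded examples exist when $4H^2+\kappa=0$. The classification of complete stable surfaces of infinite total curvature is not settled here either.

Section 2 contains the equations of $H$-surfaces and the first estimates at infinity. In section 3 we prove the results stated above, and in section 4 we give examples.

\section{The spaces $\E$}

We use the conventions of \cite{D}: $\overline\nabla_X\xi=\tau X\wedge\xi$, $JX=N\wedge X$, and $A=-\overline\nabla N$ is the shape operator. Put
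$$m=4H^2+\kappa\leq0,\qquad \beta=4\tau^2-\kappa>0,\qquad \eta=H+i\tau,$$
so that $m+\beta=4|\eta|^2$. Comparison with horocylinders or vertical planes shows that there are no compact $H$-surfaces. A complete $H$-surface with $\nu\equiv0$ is a vertical cylinder.

\subsection{The fundamental equations}

Let $T=\xi-\nu N$, so $|T|^2=1-\nu^2$. By \cite{D},
\begin{equation}\label{basic}
\nabla_XT=\nu(AX-\tau JX),\quad \nabla\nu=-AT-\tau JT,\quad K=\det A+\tau^2-\beta\nu^2 .
\end{equation}
The function $\nu$ is a Jacobi function, and $\operatorname{Ric}(N)=\kappa-2\tau^2+\beta\nu^2$. Hence
\begin{equation}\label{jacobi}
\Delta\nu=(2K-m+\beta\nu^2)\nu .
\end{equation}
Where $\nu^2<1$ we use the frame $e_1=T/|T|$, $e_2=Je_1$, and subscripts denote components in it. By \eqref{basic},
\begin{equation}\label{shape}
A_{11}=-\frac{\nu_1}{|T|},\qquad A_{12}=-\tau-\frac{\nu_2}{|T|},\qquad A_{22}=2H+\frac{\nu_1}{|T|}.
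\end{equation}
Therefore the field $Z=2(HT+\tau JT)$ satisfies
\begin{equation}\label{gauss}
K=-\beta\nu^2-\frac{|\nabla\nu|^2+\langle\nabla\nu,Z\rangle}{1-\nu^2},\qquad \di Z=4|\eta|^2\nu .
\end{equation}

The vectors $\mathbf n=d\Pi(N)/|T|$ and $\mathbf e=d\Pi(e_2)$ are orthonormal. Let $D$ be the connection of $\mathbb{M}^2(\kappa)$.

\begin{lem}\label{turn}
For every tangent vector $X$ we have $d\Pi(X)=-\nu X_1\mathbf n+X_2\mathbf e$ and
$$|T|\langle D_X\mathbf n,\mathbf e\rangle=-2HX_2+2\tau\nu^2X_1+\frac{\nu_2X_1-\nu_1X_2}{|T|}.$$
\end{lem}

\begin{proof}
The first formula follows from $d\Pi(T)=-\nu\,d\Pi(N)$. The field $Y=N-\nu\xi$ is the horizontal lift of $|T|\mathbf n$, and $e_2$ is horizontal. Differentiating $Y$ gives
$$\langle\overline\nabla_XY,e_2\rangle=-\langle AX,e_2\rangle+\tau\nu^2X_1 .$$
On the other hand, the horizontal part of $\overline\nabla_XY$ is the lift of $D_X(|T|\mathbf n)$ plus $\tau\langle X,\xi\rangle Y\wedge\xi=\tau|T|^2X_1e_2$. We compare the two expressions and use \eqref{shape}.
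\end{proof}

\subsection{A complex sinh-Gordon equation}

Let $w$ be a conformal coordinate, in which the metric is $\lambda|dw|^2$, and let $a=\langle T,\partial_w\rangle$. The Abresch--Rosenberg differential is $Q\,dw^2$, where $Q=2\eta\langle A\partial_w,\partial_w\rangle+\beta a^2$. As in \cite{F.M}, the equations \eqref{basic} become
\begin{equation}\label{complex}
\begin{gathered}
4|a|^2=\lambda(1-\nu^2),\qquad a_{\bar w}=\tfrac12\eta\nu\lambda,\\
-4\eta a\nu_w=(m+\beta\nu^2)a^2+(1-\nu^2)Q .
\end{gathered}
\end{equation}
Where $\nu^2<1$ define the functions $u=\operatorname{artanh}\nu$ and $\chi=(1-\nu^2)Q/a^2$. Note that $|\chi|=4|Q|/\lambda$. Away from the zeros of $Q$ write $\chi=|\chi|e^{2i\varphi}$, so that $\varphi$ is defined modulo $\pi$.

\begin{lem}\label{sinh}
Where $\nu^2<1$ we have
\begin{equation}\label{Kchi}
2K=m-\beta\nu^2+\re\chi-\frac{2|\nabla\nu|^2}{1-\nu^2},\qquad \Delta u=\tfrac12\re\chi\,\sinh2u .
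\end{equation}
If also $Q\neq0$, then $\Delta\varphi=\frac12\im\chi\,\cosh2u$.
\end{lem}

Thus $\omega=u+i\varphi$ solves $\Delta\omega=\frac12|\chi|\sinh2\omega$. For $H=\tau=0$ this is the real equation used in \cite{H.R}. A complex sinh-Gordon equation for surfaces in $\mathrm{Nil}_3$ appears in \cite{B}.

\begin{proof}
Since $\langle Z,\partial_w\rangle=2\bar\eta a$, the last equation of \eqref{complex} gives
$$\langle\nabla\nu,Z\rangle=-\tfrac12(1-\nu^2)(m+\beta\nu^2+\re\chi).$$
Now \eqref{Kchi} follows from \eqref{gauss} and \eqref{jacobi}.

Next, $(\log a)_{\bar w}=\eta\bar a\sinh2u$. Differentiate with respect to $w$. The number $\eta\,\partial_w\bar a=\frac12|\eta|^2\nu\lambda$ is real, and $2\eta\bar au_w=-\frac{\lambda}{8}(m+\beta\nu^2+\chi)$. So $\im(\log a)_{w\bar w}=-\frac\lambda8\im\chi\cosh2u$. As $\varphi=\frac12\arg Q-\arg a$ and $\arg Q$ is harmonic, the last formula follows.
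\end{proof}

\subsection{Behavior at infinity}

Let $\Sigma$ be complete, and let $r$ be the intrinsic distance to a fixed point. Suppose $|A|$ is bounded and $p_j$ diverges in $\Sigma$. After ambient isometries preserving $\xi$ that take $p_j$ to a fixed point, a subsequence of the pointed surfaces $(\Sigma,p_j)$ converges smoothly to a complete $H$-surface. We call it a \emph{limit at infinity}.

\begin{lem}\label{vertical}
Suppose that $\Sigma$ has finite total curvature, or that $\limsup\nu^2<-m/\beta$ at infinity. Then $|A|$ is bounded and every limit at infinity is a vertical cylinder. In particular $\nu$, $\nabla\nu$ and $K$ tend to zero.
\end{lem}

\begin{proof}
If $|A|$ is unbounded, the usual blow-up at points of almost maximal curvature, which diverge in $\Sigma$, produces a complete non-flat minimal surface in $\mathbb{R}^3$. Under the first hypothesis this is impossible, since $\int|K|$ is scale invariant and tends to zero outside large compact sets. Under the second, as $-m/\beta\leq1$, the Gauss map of the blow-up omits an open set. This contradicts a theorem of Osserman \cite{O}.

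Under the first hypothesis a limit at infinity is flat, hence parabolic. By \eqref{jacobi} it satisfies $\Delta\nu^2\geq2\beta\nu^4$. Since $\nu$ is bounded, $\nu\equiv0$.

Under the second, let $\nu_*=\limsup|\nu|$. On some limit at infinity $|\nu|$ attains the maximum value $\nu_*$. At that point $K=-\beta\nu_*^2$ by \eqref{gauss}, and so $0\geq\nu\Delta\nu=(-m-\beta\nu_*^2)\nu_*^2$. Hence $\nu_*=0$.
\end{proof}

\begin{lem}\label{decay}
If $m<0$ and the conclusion of Lemma \ref{vertical} holds, then $|\nu|\leq Ce^{-cr}$ for some $C,c>0$, and $\Sigma$ has finite total curvature.
\end{lem}

\begin{proof}
There is $\theta<1$ such that, outside a compact set, $|\nu(p)|$ is at most $\theta$ times the supremum of $|\nu|$ on the unit intrinsic disc about $p$. Otherwise we divide by this supremum and pass to the limit in \eqref{jacobi}. We get a solution of $\Delta f=-mf$ on a flat disc with $|f|\leq1=|f(0)|$, contrary to the maximum principle.

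Iterating, $\nu$ decays exponentially. So does $\nabla\nu$, by elliptic estimates, and so does $K$, by \eqref{gauss}. Since $K\to0$, comparison along minimizing geodesics shows that the area of $\{r\leq R\}$ is $O(e^{\varepsilon R})$ for every $\varepsilon>0$. Thus $K$ is integrable.
\end{proof}

We will also use the following classical result.

\begin{teo}[Huber \cite{Hu1,Hu2}]
A complete orientable surface of finite total curvature is conformally a compact Riemann surface minus finitely many points. If an end is parametrized by $\{|w|\geq1\}$, then
\begin{equation}\label{huber}
\log\lambda(w)=-\frac1\pi\int_{|z|\geq1}\log\Bigl|1-\frac wz\Bigr|\,K\,dA(z)+c\log|w|+h(w),
\end{equation}
where $c\in\mathbb{R}$ and $h$ is harmonic and bounded near infinity.
\end{teo}

\section{The Structure Theorem}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{vertical} shows that i) implies ii), and clearly ii) implies iii). Lemmas \ref{vertical} and \ref{decay} show that iii) implies i). The last assertion is Example 1 below.
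\end{proof}

\begin{proof}[Proof of the Structure Theorem]
Everything is clear for a vertical cylinder, so assume $\nu\not\equiv0$. By unique continuation, $\nu$ does not vanish on any open set.

Fix an end $E$, which is a punctured disc by Huber's theorem. By Lemma \ref{vertical} we may assume that $|\nu|<1/2$ and $|Q|\leq C\lambda$ on $E$. By \eqref{huber}, the mean of $|\log\lambda|$ on $\{|w|=\rho\}$ is $O(\log\rho)$. The same then holds for $\log^+|Q|$, so $Q$ is meromorphic at the puncture. All the symbols $o(\cdot)$ below refer to the approach to the puncture. The proof has three steps.

\medskip\noindent
\textbf{Step 1:} If $m=0$, then $Q$ has at most a simple pole.

\smallskip\noindent
\textbf{Step 2:} There are $n\geq1$, $\delta>0$ and a holomorphic $1$-form $\phi$ with a pole of order $n+1$ at the puncture, such that
\begin{equation}\label{model}
2a\,dw=(1+o(1))\,\phi,\qquad \nu=O(r^{-1-\delta}).
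\end{equation}

\noindent
\textbf{Step 3:} $E$ is proper and polygonal of order $n$.

\bigskip\noindent
\textbf{Proof of step 1:}

\medskip
After a homothety, $\beta=1$ and $|\eta|=1/2$. Multiply \eqref{jacobi} by $\nu\psi^2$, where the cutoff functions $\psi$ tend to $1$ and have Dirichlet energy tending to zero. This gives $\int_\Sigma(|\nabla\nu|^2+\nu^4)<\infty$. By \eqref{Kchi} and \eqref{gauss}, both functions
\begin{equation}\label{L1}
\re\chi-\nu^2\qquad\text{and}\qquad\di(\nu Z)=\nu^4-|\nabla\nu|^2-(1-\nu^2)K
\end{equation}
are integrable on $E$. Suppose that $Q$ has a pole of order at least two.

\medskip\noindent
\textbf{Claim 1:} Near the puncture $\nu\neq0$ and $\chi=(1+o(1))\nu^2$.

\begin{proof}
Let $p_j$ tend to the puncture. The flat metric $4|Q||dw|^2$ is complete there. So there are flat coordinates $v$ centered at $p_j$, with $4Q\,dw^2=dv^2$, defined on discs whose radii tend to infinity. A disc of fixed radius covers its image in $E$ a bounded number of times. From now on $a$ and $\lambda$ refer to the coordinate $v$, and all bounds are on fixed discs and uniform in $j$.

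We have $\lambda\chi=e^{2i\varphi}=\bar a/a$. By \eqref{L1},
\begin{equation}\label{cos}
\cos2\varphi-\lambda\nu^2\to0\quad\text{in }L^1 .
\end{equation}
Hence $b=\nu a$, which satisfies $4|b|^2=\lambda\nu^2(1-\nu^2)$, is bounded in $L^2$.

Next, $\nabla\log|a|$ is bounded in $L^1$. Indeed, differentiating \eqref{huber} shows that the gradient of its left side has integral at most $C\rho$ over any disc $\{|w-w_0|<\rho\}$ with $\rho\leq|w_0|/2$ and $|w_0|$ large. The same is true of the gradient of $\log|Q(w)|$. Since $|Q(w)|\geq c|w|^{-2}$, a $v$-disc of small fixed radius is comparable to such a disc. Rescaling gives an $L^1$ bound for $\nabla\log\lambda$ in the coordinate $v$. The factor $1-\nu^2$ in \eqref{complex} is harmless, because $\nu$ has finite energy.

By \eqref{complex},
\begin{equation}\label{CR}
(\log|a|-i\varphi)_{\bar v}=\frac{2\eta\bar b}{1-\nu^2}.
\end{equation}
So $\nabla\varphi$ is bounded in $L^1$. By Lemma \ref{sinh} the Euclidean Laplacian of $\varphi$ is $\frac12\sin2\varphi\cosh2u$, which is bounded. After subtracting multiples of $\pi$, a subsequence of the functions $\varphi$ converges in $C^1_{loc}$ to an entire solution of $\Delta\varphi=\frac12\sin2\varphi$.

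By \eqref{cos} the limit satisfies $\cos2\varphi\geq0$, so we may assume $|\varphi|\leq\pi/4$ on the whole plane. Then $\Delta\varphi^2\geq\varphi\sin2\varphi\geq0$. A bounded subharmonic function on the plane is constant, so the limit is zero.

Now \eqref{cos} shows that $|b|\to1/2$ in measure. The last equation of \eqref{complex} gives $|a\nu_v|\leq C(1+|b|^2)$, and \eqref{CR} gives $|\nabla a|\leq C|a|(1+|b|)$. So $|\nabla b|\leq C(1+|b|^2)$, and the functions $\arctan|b|$ are uniformly Lipschitz. Therefore $|b|\to1/2$ locally uniformly. At the points $p_j$ we obtain $\lambda\nu^2\to1$ and $\lambda\chi\to1$. The sequence was arbitrary, so the claim follows.
\end{proof}

The last equation of \eqref{complex} reads $\nu_w=-\frac12(\nu^2+\chi)\langle Z,\partial_w\rangle$. So Claim 1 gives
$$\nabla\nu=-\nu^2Z+o(\nu^2).$$
For small $\varepsilon$ the set $\{|\nu|=\varepsilon\}$ near the puncture is therefore a compact regular curve, with unit normal $\pm Z+o(1)$. By \eqref{L1} and the divergence theorem, its length is at most $C/\varepsilon$. Let $\Gamma$ be one of its components, and let $X=JZ+o(1)$ be the unit tangent of $\Gamma$. Then $X_1=-2\tau+o(1)$ and $X_2=2H+o(1)$, and Lemma \ref{turn} yields
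\begin{equation}\label{theta}
\langle D_X\mathbf n,\mathbf e\rangle=-2H|T|X_2+o(\varepsilon^2).
\end{equation}

\noindent
\textbf{Claim 2:} For small $\varepsilon$ the curve $\Pi(\Gamma)$ cannot be closed.

\begin{proof}
Suppose $H=0$, so that $\kappa=0$. By \eqref{theta} and the length bound, $\mathbf n=\mathbf n_0+o(\varepsilon)$ along $\Gamma$, for a constant vector $\mathbf n_0$. Hence $\langle d\Pi(X),\mathbf n_0\rangle=2\tau\nu+o(\varepsilon)$ has a fixed sign, and the curve does not close.

Suppose $H>0$, so that $\kappa=-4H^2$. Since $|T|\leq1-\varepsilon^2/2$, the number $\vartheta=\langle D_X\mathbf n,\mathbf e\rangle$ satisfies $|\vartheta|<2HX_2$. For $p\in\Gamma$ consider the geodesic through $\Pi(p)$ with direction $\mathbf n$. As $p$ moves, the normal component of its variation field is
$$X_2\cosh(2Hs)+\frac{\vartheta}{2H}\sinh(2Hs).$$
Here $e^{2Hs}$ and $e^{-2Hs}$ both have positive coefficients. So both ideal endpoints move strictly towards the side of $\mathbf e$, one clockwise and the other counterclockwise. The two endpoint maps $\Gamma\to\mathbb{S}^1$ then have degrees of opposite signs. But they never coincide, so their degrees are equal.
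\end{proof}

As $\Gamma$ is closed, this contradiction proves step 1.

\bigskip\noindent
\textbf{Proof of step 2:}

\medskip
If $m<0$, then \eqref{complex} and Lemma \ref{vertical} give $Q=-m(1+o(1))a^2$. We take for $\phi$ the square root of $-4Q\,dw^2/m$ that is close to $2a\,dw$. The decay of $\nu$ is Lemma \ref{decay}.

Let $m=0$, normalized as in step 1, and let $z$ be a coordinate vanishing at the puncture. Then $|Q|\leq C/|z|$, and \eqref{Kchi} gives $|u_{z\bar z}|\leq C|u|/|z|$. In the variable $\zeta=\sqrt z$ this becomes $|u_{\zeta\bar\zeta}|\leq C|u|$. Moreover $u$ is even in $\zeta$ and tends to zero, so it extends to a $C^1$ function. By the theorem of Hartman and Wintner \cite{H.W}, there are an integer $l\geq1$ and $c_0\neq0$ such that
\begin{equation}\label{expansion}
\nu=\re(c_0z^l)+o(|z|^l),\qquad \nu_z=\tfrac12lc_0z^{l-1}(1+o(1)).
\end{equation}
In particular $\nu$ changes sign arbitrarily close to the puncture.

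By \eqref{complex},
$$a\,(4\eta\nu_z+\nu^2a)=-(1-\nu^2)Q .$$
At a point where $\nu^2|a|\leq|\nu_z|$, this gives $|a|\leq|Q|/|\nu_z|\leq C|z|^{-l}$. At any other point, $|a|\geq|\nu_z|/\nu^2\geq c|z|^{-l-1}$. On a small punctured disc these two bounds define disjoint closed sets, and the first one contains the zeros of $\nu$. By connectedness, $|a|\leq C|z|^{-l}$ everywhere.

It follows that $a_{\bar z}/a=2\eta\nu\bar a/(1-\nu^2)$ is bounded. Its Cauchy transform $S$ is continuous, and $F=e^{-S}a$ is holomorphic with $|F|\leq C|z|^{-l}$. We take $\phi=2e^{S(0)}F\,dz$.

In both cases the induced metric is $(1+o(1))|\phi|^2$. It is complete, so $\phi$ has a pole, of order $n+1\geq1$. Suppose $n=0$. Then $|\phi|^2$ is a flat half-cylinder, whose closed geodesics have a fixed length and make an asymptotically constant angle with $T$. They converge to a closed geodesic on a limit at infinity. This is absurd, since that limit is a flat plane. So $n\geq1$, and $r$ is comparable to $|z|^{-n}$. When $m=0$ we have $l\geq n+1$, and \eqref{expansion} gives \eqref{model} with $\delta=1/n$.

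\bigskip\noindent
\textbf{Proof of step 3:}

\medskip
Write $\phi=dW$ with $W=t+iy$. By \eqref{model}, $T=\partial_t+o(1)$. We use the half-plane structure of a pole of order $n+1$, see \cite[\S7]{S}. Outside a compact set, $E$ is cut by $2n$ rays $\{t=\text{const}\}$ into regions $P_i$ which $W$ identifies alternately with $\{t\geq f_i(y)\}$ and $\{t\leq f_i(y)\}$. Here $f_i$ is smooth, $|f_i'|\leq1$, and $f_i$ is constant near $+\infty$ and near $-\infty$. Enlarging the compact set, we may assume $|T-\partial_t|<1/10$.

Consider $P=\{t\geq f(y)\}$. The other regions are treated in the same way, using $-T$. Let $c_y(s)$, $s\geq0$, be the integral curve of $T$ that starts at $f(y)+iy$. These curves foliate $P$, and $r(c_y(s))\geq c(|y|+s)-C$. So
\begin{equation}\label{tail}
\int_s^\infty|\nu(c_y(s'))|\,ds'\leq C(1+|y|+s)^{-\delta}.
\end{equation}
Since $|d\Pi(T)|\leq|\nu|$, the point $\Pi(c_y(s))$ converges to a point $\gamma(y)$, and \eqref{tail} bounds the distance between them.

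Let $V=\partial_yc_y$. By \eqref{basic}, $|\nabla T|\leq C|\nu|$ and $\di T=2H\nu$. So \eqref{tail} shows that $|V|$ is bounded, and that the area element $\langle V,JT\rangle$ stays between two positive constants.

Take a limit at infinity along $c_0(s)$, $s\to\infty$, using only vertical translations. It is a vertical cylinder over a complete curve $\tilde\gamma$ of curvature $2H$. As $|V|$ is bounded, the curves $y\mapsto c_y(s)$ subconverge to a curve on this cylinder. Hence $\gamma(y)\in\tilde\gamma$ for all $y$. On the cylinder, $\langle\cdot,JT\rangle$ is the arc length form of $\tilde\gamma$. Therefore $\gamma$ is a bi-Lipschitz parametrization of the whole of $\tilde\gamma$, and the limit does not depend on the subsequence.

If $|y|\to\infty$, then $\Pi(c_y(s))$ diverges uniformly in $s$, because $\gamma$ is proper. If $y$ stays bounded, then $\Pi\circ c_y$ has bounded length and $\langle c_y',\xi\rangle=1-\nu^2$. So the height of $c_y(s)$ is $s+O(1)$. These facts show that $P$ is proper, and together with the previous paragraph they give the three conditions of Definition \ref{poly}. This proves step 3.

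\medskip
The unit field $T/|T|$ has index $n+1$ at the puncture. Its connection form is $O(|\nu|)=O(r^{-1-\delta})$, while small coordinate circles about the puncture have length $O(r)$. Extend this field from the ends to a field on $\Sigma$ with isolated singularities. By the Poincar\'e--Hopf theorem their indices add up to $2-2g-\sum(n_j+1)$, and the Gauss--Bonnet formula gives \eqref{total}.

Part a) is contained in Lemma \ref{decay} and step 2. Two straight lines, or two horocycles, that are asymptotic to each other coincide. Together with step 1 and \eqref{expansion}, this proves b).

\bigskip\noindent
\textbf{Proof of the embedded case:}

\medskip
Let $m=0$. We still assume $\nu\not\equiv0$ and look for a contradiction. For an end with side $\gamma$, let $\mathfrak b$ be the signed distance to $\gamma$. If $H>0$ we take $\mathfrak b$ positive inside the horodisc.

\medskip\noindent
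\textbf{Claim 3:} $\mathfrak b\circ\Pi$ takes both signs on the end.

\begin{proof}
The function $\mathfrak b\circ\Pi$ tends to zero and has bounded Hessian on $\Sigma$, so its gradient tends to zero. Hence $\langle\nabla\mathfrak b,\mathbf n\rangle\to\pm1$. If $H>0$ the sign is $+$, because the limits at infinity have mean curvature vector $HN$. If $H=0$ we may assume that it is $+$.

The derivative of $\mathfrak b\circ\Pi$ along $T$ is then $-(1+o(1))\nu$. By \eqref{expansion}, $\nu=\re(c_1W^{-l/n})+o(|W|^{-l/n})$ with $c_1\neq0$ and $l>n$. Integrate along the flow lines of step 3, which tend to $\gamma$ and have velocity $\partial_t+o(1)$. We obtain
$$\mathfrak b\circ\Pi=\frac{n}{l-n}\re\bigl(c_1W^{1-l/n}\bigr)+o\bigl(|W|^{1-l/n}\bigr)=\re(c_2z^{l-n})+o(|z|^{l-n}),$$
where $c_2\neq0$.
\end{proof}

Since $\Sigma$ is embedded, condition 2 of Definition \ref{poly} shows that the sides of two ends cannot cross.

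If $H=0$ the sides are therefore parallel lines. Choose an outermost one, and the sign of $\mathfrak b$ so that all of them lie in $\{\mathfrak b\leq0\}$. By Claim 3, $\mathfrak b\circ\Pi$ attains a positive maximum on $\Sigma$. By the maximum principle $\Sigma$ is a vertical plane, a contradiction.

If $H>0$, any two of the horodiscs are nested or have disjoint interiors. Choose an end whose horodisc is minimal under inclusion. Again all the sides lie in $\{\mathfrak b\leq0\}$, and $\mathfrak b\circ\Pi$ attains a maximum $\mu>0$ at some $p\in\Sigma$. Being properly embedded, $\Sigma$ separates $\E$. Let $\Omega$ be the component into which $N$ points.

We show that the connected set $B=\{\mathfrak b\circ\Pi>\mu\}$ lies in $\Omega$. Choose $x\in\gamma$ on no other side. Take the geodesic ray that starts just before $x$ and runs through $x$ to the center of $\gamma$, and lift it horizontally at a very large height. The lift meets $\Sigma$, and it does so only on ends with side $\gamma$, at points where $N$ is close to the direction of the lift. After the last intersection it lies in $\Omega$, and it eventually enters $B$. So $B\subset\Omega$.

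Thus $\Sigma$ and the horocylinder $\partial B$ have the same mean curvature vector at $p$, and $\Sigma$ lies on one side of $\partial B$. By the maximum principle $\Sigma=\partial B$, a contradiction. This proves c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{scherk}]
The surface is parabolic and stable, so the bounded Jacobi function $\nu$ vanishes either identically or nowhere \cite{M.P.R}. In the first case we have a vertical cylinder.

In the second case $m<0$, by b). A complete $H$-surface transverse to $\xi$ is a graph \cite{M.R}, say over a domain $U$. The boundary $\partial U$ consists of the limits of the projections of divergent sequences, so it is the union of the sides of the ends. These are unbounded curves. Hence $U$ is simply connected and there is only one end.

Along the side $\gamma_i$ the half-plane $P_i$ covers a one-sided neighborhood of any compact arc. As $U$ lies on one side of $\gamma_i$ and $\Pi$ is injective, the sides are distinct. By Definition \ref{poly} the boundary values are alternately $+\infty$ and $-\infty$.

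Finally, graphs are stable because $\nu$ is a nowhere vanishing Jacobi function.
\end{proof}

\section{Examples}

\subsection{Example 1}

In the half-space model of $\mathbb{E}(-1,\tau)$ the metric is
$$\frac{dx^2+dy^2}{y^2}+\Bigl(dt-\frac{2\tau}{y}dx\Bigr)^2 .$$
The entire graph $t=c\log y$ has constant angle function, with $\nu^{-2}=1+4\tau^2+c^2$, and its mean curvature satisfies $4H^2=c^2\nu^2$. Every $H\in[0,1/2)$ is obtained in this way, and
$$\nu^2=\frac{1-4H^2}{1+4\tau^2}=-\frac m\beta .$$
These are the constant angle surfaces that appear in \cite{E.R}. For $H=\tau=0$ we get a slice. Otherwise \eqref{gauss} gives $K=m<0$. In both cases the total curvature is infinite, so the bound in Theorem \ref{criterion} is sharp for all $H$ and $\tau$.

\subsection{Example 2}

Ideal Scherk graphs were constructed in \cite{C.R,Fo.M,Me}. Such a graph has bounded second fundamental form, by the blow-up argument of Lemma \ref{vertical}, since $\nu>0$. Also $\int\nu$ is the area of its domain, which is finite. Hence $\nu\to0$. By Theorem \ref{criterion} and \eqref{total}, an ideal Scherk graph with $2n$ sides has total curvature $2\pi(1-n)$, independently of $H$ and $\tau$.

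\subsection{Example 3}

Give $\mathrm{Nil}_3$ the metric $dx^2+dy^2+(dt+\tau(y\,dx-x\,dy))^2$. The minimal graph $t=\tau xy$ has induced metric $(1+4\tau^2y^2)dx^2+dy^2$. So
$$\nu=(1+4\tau^2y^2)^{-1/2},\qquad K=-4\tau^2\nu^4 .$$
It is invariant under the isometry $(x,y,t)\mapsto(x+1,y,t+\tau y)$. The quotient is a complete embedded annulus of finite total curvature on which $\nu>0$. Thus parts b) and c) of the Structure Theorem fail in quotients of $\mathrm{Nil}_3$, and they cannot be deduced from the Gauss and Codazzi equations alone. Ends of this kind are the ones excluded by Claim 2.

\begin{thebibliography}{99}

\bibitem{A.R} U. Abresch, H. Rosenberg, \emph{Generalized Hopf differentials}, Mat. Contemp. 28 (2005).

\bibitem{B} D. A. Berdinsky, \emph{On constant mean curvature surfaces in the Heisenberg group}, Siberian Adv. Math. 22 (2012).

\bibitem{C.H.R} P. Collin, L. Hauswirth, H. Rosenberg, \emph{Properly immersed minimal surfaces in a slab of $\mathbb{H}^2\times\mathbb{R}$, $\mathbb{H}^2$ the hyperbolic plane}, Arch. Math. 104 (2015).

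\bibitem{C.R} P. Collin, H. Rosenberg, \emph{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. 172 (2010).

\bibitem{D} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. 82 (2007).

\bibitem{E.R} J. M. Espinar, H. Rosenberg, \emph{Complete constant mean curvature surfaces in homogeneous spaces}, Comment. Math. Helv. 86 (2011).

\bibitem{F.M} I. Fern\'andez, P. Mira, \emph{A characterization of constant mean curvature surfaces in homogeneous 3-manifolds}, Differential Geom. Appl. 25 (2007).

\bibitem{Fo.M} A. Folha, S. Melo, \emph{The Dirichlet problem for constant mean curvature graphs in $\mathbb{H}\times\mathbb{R}$ over unbounded domains}, Pacific J. Math. 251 (2011).

\bibitem{H.W} P. Hartman, A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953).

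\bibitem{H.M.R} L. Hauswirth, A. Menezes, M. Rodr\'iguez, \emph{On the characterization of minimal surfaces with finite total curvature in $\mathbb{H}^2\times\mathbb{R}$ and $\widetilde{\mathrm{PSL}}_2(\mathbb{R},\tau)$}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{H.N.S.T} L. Hauswirth, B. Nelli, R. Sa Earp, E. Toubiana, \emph{Minimal ends in $\mathbb{H}^2\times\mathbb{R}$ with finite total curvature and a Schoen type theorem}, Adv. Math. 274 (2015).

\bibitem{H.R} L. Hauswirth, H. Rosenberg, \emph{Minimal surfaces of finite total curvature in $\mathbb{H}\times\mathbb{R}$}, Mat. Contemp. 31 (2006).

\bibitem{Hu1} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957).

\bibitem{Hu2} A. Huber, \emph{Vollst\"andige konforme Metriken und isolierte Singularit\"aten subharmonischer Funktionen}, Comment. Math. Helv. 41 (1966/67).

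\bibitem{L} V. Lima, \emph{The slab theorem for minimal surfaces in $\mathbb{E}(-1,\tau)$}, arXiv:1511.03170.

\bibitem{M} J. M. Manzano, \emph{Total curvature and area growth of entire minimal graphs in Heisenberg space}, arXiv:2611.31046.

\bibitem{M.P.R} J. M. Manzano, J. P\'erez, M. M. Rodr\'iguez, \emph{Parabolic stable surfaces with constant mean curvature}, Calc. Var. Partial Differential Equations 42 (2011).

\bibitem{M.R} J. M. Manzano, M. M. Rodr\'iguez, \emph{On complete constant mean curvature vertical multigraphs in $\E$}, J. Geom. Anal. 25 (2015).

\bibitem{Me} S. Melo, \emph{Minimal graphs in $\widetilde{\mathrm{PSL}}_2(\mathbb{R})$ over unbounded domains}, Bull. Braz. Math. Soc. 45 (2014).

\bibitem{O} R. Osserman, \emph{A survey of minimal surfaces}, 2nd ed., Dover, 1986.

\bibitem{S} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
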